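\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tour}{\textnormal{\textsc{Tour}}}

\title{From Formulas to Salesman and Beyond:\\
A Short Proof of APX-Hardness for $\delta$-Tours\\ and Cubic Bipartite TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regard every edge of a graph as an interval of length one. The problem
$\delta$-\Tour{} asks for a shortest closed walk, possibly turning inside edges,
that has distance at most $\delta$ from every point of the graph. Frei, Ghazy,
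Hartmann, H\"orsch, and Marx proved the following.
\begin{enumerate}
\item[(1)] The problem $\delta$-\Tour{} is APX-hard for each fixed $\delta>0$,
and for $\delta\le 1/2$ it is so on cubic bipartite graphs.
\item[(2)] Graphic TSP is APX-hard on cubic bipartite graphs.
\end{enumerate}
We give a short proof of both statements. It reduces from bounded-occurrence
3SAT, with one $4$-cycle for each occurrence of a variable. An assignment is read
off from an arbitrary tour by a parity argument, so solutions need not be
reconfigured or discretized. The proof also shows that (2) holds with Hamiltonian
graphs as the yes-instances.
\end{abstract}

\section{Introduction}

In the continuous graph model of Dearing and Francis~\cite{DF}, a graph is a
metric space in which each edge is a unit interval. A \emph{$\delta$-tour} is a
closed walk in this space from which no point is farther than $\delta$, and
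$\delta$-\Tour{} is the problem of finding a shortest one. Frei, Ghazy, Hartmann,
H\"orsch, and Marx~\cite{PartI} introduced this problem, which is the Chinese
Postman Problem at $\delta=0$ and essentially graphic TSP at $\delta=1/2$. They
gave constant-factor approximations for all $\delta<3/2$. In a second
article~\cite{PartII}, they ruled out approximation schemes.

\begin{theorem}[\textbf{APX-Hardness}~\cite{PartII}]\label{thm:main}
For each fixed $\delta>0$, $\delta$-\Tour{} is APX-hard. If $\delta\le1/2$, this
holds already on cubic bipartite graphs.
\end{theorem}

\begin{theorem}[\textbf{Cubic Bipartite TSP}~\cite{PartII}]\label{thm:tsp}
Graphic TSP restricted to cubic bipartite graphs is APX-hard.
\end{theorem}

Theirs is the only earlier proof of these theorems that we know of. It reduces
vertex cover in cubic graphs to a problem on disjoint cycles, using chain gadgets
whose length is chosen according to the objective function. Four types of cycles
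are singled out, and six claims, ending in an exchange argument, show that an
optimal solution uses only these types. The passage to $\delta$-tours then relies
on a discretization lemma from~\cite{PartI}. (The article~\cite{PartII} also
contains logarithmic and parameterized lower bounds. They come from separate
reductions and are not our subject.)

\paragraph{Our Results.}
We prove Theorems~\ref{thm:main} and~\ref{thm:tsp} with two short lemmas. The only
external ingredient is the PCP theorem in its standard bounded-occurrence form.
The first lemma gives the following statement, which does not involve $\delta$.

\begin{theorem}[\textbf{One Cycle or Linearly Many}]\label{thm:gap}
There is a constant $\rho>0$ such that, given a connected cubic bipartite graph
$H$ on $n$ vertices, it is NP-hard to distinguish the following cases.
\begin{description}
\item[Yes:] $H$ has a Hamiltonian cycle.
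\item[No:] Whenever $k$ vertex-disjoint cycles cover all but $u$ vertices of $H$,
we have $k+u\ge\rho n$.
\end{description}
\end{theorem}

The second lemma turns this into a gap for the length of $\delta$-tours.
Theorem~\ref{thm:gap} also implies the hardness of the entire family of cycle
problems studied in~\cite{PartII}; see Corollary~\ref{cor:cycles}.

\paragraph{Earlier Work.}
The construction closest to ours is Lampis's reduction~\cite{Lampis} from
1-in-3-SAT to weighted metric TSP. We take its layout: a variable is a pair of
terminals joined by two paths, and these paths run through clause gadgets that are
rings of forced edges. The distinction between honest and dishonest variables is
also his. Our contribution is to place a $4$-cycle wherever a path meets a ring.
This makes the graph cubic and bipartite, and it lets a path pass a clause without
entering it, so that no edge weights are needed.

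Merging two cycles across a $4$-cycle is a standard move in algorithms for cubic
TSP; see, e.g.,~\cite{CLS}. We force edges with $K_{3,3}$ minus an edge, which is
one unit of the chain gadget of~\cite{PartII}. The length formula in
Lemma~\ref{lem:tour} and the subdivision step are from~\cite{PartII} as well, and
the TSP version of the formula appears in~\cite{DKM}. We prove the formula
directly for arbitrary $\delta$-tours.

Reductions from bounded-occurrence 3SAT in which satisfiable formulas become
Hamiltonian graphs go back to Papadimitriou and Yannakakis~\cite{PY}. On cubic
graphs, approximation hardness has been studied for longest paths~\cite{BST}, for
$(1,2)$-TSP~\cite{CKK}, and for graphic TSP~\cite{KS}; Frei et
al.~\cite{PartII} report a flaw in the last of these arguments. Deciding
Hamiltonicity of cubic bipartite graphs was shown NP-complete in~\cite{ANS}. We
use none of these results.

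Section~\ref{sec:prelim} fixes the terminology, Section~\ref{sec:overview}
explains the idea, and Section~\ref{sec:proofs} contains the proofs.

\section{Definitions and Preliminaries}\label{sec:prelim}

\paragraph{Graphs and Cycles.}
Graphs are simple and unweighted. As in~\cite{PartII}, a \emph{cycle
subpartition} of a graph is a possibly empty set of vertex-disjoint cycles. Its
\emph{parts} are its cycles and the individual vertices that they leave uncovered.
An edge \emph{leaves} a vertex set $X$ if exactly one of its ends is in $X$. If
$F$ is the edge set of a cycle subpartition, then
\begin{equation}\label{eq:parity}
\text{every vertex set is left by an even number of edges of $F$.}
\end{equation}
We call $X$ \emph{closed} if no edge of $F$ leaves it. Every nonempty closed set
contains a part.

\paragraph{Tours.}
For a connected graph $G$, let $P(G)$ be the space obtained by viewing the edges
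as unit intervals, with the shortest-path metric. A \emph{tour} $T$ is a finite
cyclic sequence of points of $P(G)$ in which consecutive points lie on a common
edge. It \emph{passes} these points and the segments between consecutive ones, and
its length $\ell(T)$ is the sum of the lengths of the segments. It is a
\emph{$\delta$-tour} if each point of $P(G)$ has distance at most $\delta$ from
some point that $T$ passes. A \emph{TSP tour} is a closed walk in $G$ through all
vertices, and \emph{graphic TSP} asks for a shortest one.

\paragraph{Hardness.}
As in~\cite{PartII}, APX-hardness is proved in gap form: for some
$\varepsilon>0$, given an instance and a number $K$, it is NP-hard to tell whether
some solution costs at most $K$ or all solutions cost more than
$(1+\varepsilon)K$. (Remark~\ref{rem:exact} gives an L-reduction too.) Our two
thresholds will be $An$ and $Bn$ for constants $0<A<B$, which can be made rational
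by moving them slightly toward each other.

A \emph{3CNF-5 formula} is a CNF formula in which each clause consists of three
literals of distinct variables and each variable occurs in exactly five clauses.

\begin{proposition}[Feige~{\cite[Proposition~2.1.2]{Feige}}]\label{prop:sat}
For some $\eta>0$, it is NP-hard to distinguish satisfiable 3CNF-5 formulas from
those in which every assignment falsifies at least an $\eta$-fraction of the
clauses.
\end{proposition}

\section{Overview of the Proof}\label{sec:overview}

One long cycle runs through all variables and takes one of two routes at each,
according to the truth value. Every clause has a short cycle of its own, which
shares a $4$-cycle, called a square, with the route of each of its literals. If
the literal is false, the clause cycle covers the whole square. If it is true, the
two cycles use opposite sides of the square and may be merged there; see
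Figure~\ref{fig:gadgets}. Merging once per clause turns a satisfying assignment
into a Hamiltonian cycle.

For the converse, we do not have to understand what the cycles of a solution look
like, because it is enough to find many disjoint closed sets. An unused forced
edge gives one. Where the forced edges are used, parity keeps the routes of false
literals empty, and then each falsified clause gives one.

\begin{figure}[t]
\centering
\tikzset{v/.style={circle,fill,inner sep=1.2pt},
 link/.style={double,double distance=1pt},used/.style={line width=2.2pt}}
\newcommand{\sq}[3]{\draw (#1,#2) node[v]{} -- ++(.7,0) node[v]{}
 -- ++(0,#3) node[v]{} -- ++(-.7,0) node[v]{} -- cycle;}
\begin{tikzpicture}[font=\small,scale=.95]
% variable
\draw[link] (-.6,0)--(0,0) (6,0)--(6.6,0);
\draw (0,0)--(1,.5)--(5,.5)--(6,0) (0,0)--(1.8,-.5)--(4.2,-.5)--(6,0);
\foreach \x in {1,2.65,4.3}{
 \draw[link] (\x,1.2)--++(0,.35) (\x+.7,1.2)--++(0,.35); \sq{\x}{.5}{.7}}
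\foreach \x in {1.8,3.5}{
 \draw[link] (\x,-1.2)--++(0,-.35) (\x+.7,-1.2)--++(0,-.35); \sq{\x}{-.5}{-.7}}
\node[v,label=above:$s_i$] at (0,0){};
\node[v,label=above:$t_i$] at (6,0){};
\node at (5.6,.9){$x_i$}; \node at (5.1,-.8){$\neg x_i$};
% clause
\draw[link] (8.7,0)--(9.6,0) (10.3,0)--(11.2,0) (8,0) to[bend right=50] (11.9,0);
\foreach \x in {8,9.6,11.2}{
 \draw (\x,.7)--++(0,.4) (\x+.7,.7)--++(0,.4); \sq{\x}{0}{.7}}
% the three states of a square
\foreach \x/\name in {1.3/{false literal},5.3/{true literal},9.3/{after merging}}{
 \begin{scope}[shift={(\x,-3.6)}]
 \draw (-.7,1)--(1.7,1) (-.7,0)--(1.7,0) (0,0)--(0,1) (1,0)--(1,1);
 \node[v,label=above:$a_o$] at (0,1){}; \node[v,label=above:$b_o$] at (1,1){};
 \node[v,label=below:$c_o$] at (1,0){}; \node[v,label=below:$d_o$] at (0,0){};
 \node at (.5,-.95){\name};
 \end{scope}}
\begin{scope}[shift={(1.3,-3.6)}]
 \draw[used] (-.7,0)--(0,0)--(0,1)--(1,1)--(1,0)--(1.7,0);\end{scope}
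\begin{scope}[shift={(5.3,-3.6)}]
 \draw[used] (-.7,0)--(1.7,0) (-.7,1)--(1.7,1);\end{scope}
\begin{scope}[shift={(9.3,-3.6)}]
 \draw[used] (-.7,0)--(0,0)--(0,1)--(-.7,1) (1.7,0)--(1,0)--(1,1)--(1.7,1);
\end{scope}
\end{tikzpicture}
\caption{Top: a variable and a clause in $H_0$, with links drawn as double lines.
Each square belongs to one variable and one clause. Bottom: how the cycles in the
proof of Lemma~\ref{lem:reduction}(i) cover a square.}
\label{fig:gadgets}
\end{figure}

\section{Inapproximability Results}\label{sec:proofs}

\subsection{Hardness for Cycle Subpartitions}

\begin{lemma}\label{lem:reduction}
From a 3CNF-5 formula $\varphi$ with $m$ clauses, one can compute in polynomial
time a connected cubic bipartite graph $H$ with at most $35m$ vertices such that
\begin{enumerate}
\item[(i)] if $\varphi$ is satisfiable, then $H$ is Hamiltonian, and
\item[(ii)] if $H$ has a cycle subpartition with $q$ parts, then some assignment
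falsifies at most $10q$ clauses of $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_N$ be the variables, so $N=3m/5$. We first build a graph $H_0$.
It has two vertices $s_i,t_i$ for each variable $x_i$, and a $4$-cycle
$a_ob_oc_od_o$, called a \emph{square}, for each of the $3m$ occurrences $o$ of a
literal in a clause. There are two further kinds of edges.
\begin{description}
\item[Wires.] For each literal $L\in\{x_i,\neg x_i\}$, with occurrences
$o_1,\dots,o_r$, add the edges
\[ s_ia_{o_1},\quad b_{o_1}a_{o_2},\quad\dots,\quad b_{o_{r-1}}a_{o_r},\quad
b_{o_r}t_i, \]
or the single edge $s_it_i$ if $r=0$. These are the wires of $L$, in this order.
\item[Links.] For each $i$, add $t_is_{i+1}$, where $s_{N+1}=s_1$. For each
clause, with occurrences $o,o',o''$, add $d_oc_{o'}$, $d_{o'}c_{o''}$, and
$d_{o''}c_o$.
\end{description}
The graph $H_0$ is simple, connected, and cubic. It is bipartite, with the
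vertices $t_i,a_o,c_o$ on one side and $s_i,b_o,d_o$ on the other.

To obtain $H$, replace each link $vw$ by a new copy of $K_{3,3}$ minus an edge
$v'w'$, attached by the edges $vv'$ and $w'w$. The six new vertices form the
\emph{block} of the link. The graph stays connected, cubic, and bipartite, and it
has $2N+12m+6(N+3m)\le35m$ vertices.

\medskip\noindent\emph{Proof of (i).}
Each block has a Hamiltonian path from $v'$ to $w'$, so it suffices to find a
Hamiltonian cycle of $H_0$ through all links. Fix a satisfying assignment. The
links $t_is_{i+1}$, the wires of the true literals, and the edges $a_ob_o$ of the
true occurrences form one \emph{main cycle}. For each clause, its three links and
its three edges $c_od_o$ form another cycle; in it, replace $c_od_o$ by the path
$c_ob_oa_od_o$ for every false occurrence $o$. The resulting $m+1$ cycles
partition $V(H_0)$ and contain all links.

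Now, for each clause in turn, choose one true occurrence $o$ in it and exchange
$a_ob_o,c_od_o$ for $b_oc_o,d_oa_o$. This merges the cycle of the clause into the
main cycle and keeps all links. In the end a single cycle remains.

\medskip\noindent\emph{Proof of (ii).}
Let $F$ be the edge set of the cycle subpartition. Set $x_i$ to true if and only
if the first wire of the positive literal $x_i$ is in $F$.

By~\eqref{eq:parity}, $F$ contains both or neither of the two edges leaving a
block. In the latter case the block is closed, and we call its link
\emph{skipped}. Let $\sigma$ be the number of skipped links. Call $x_i$
\emph{honest} if no skipped link ends at $s_i$ or in one of the five squares of
$x_i$. A link has two ends, so at most $2\sigma$ variables are dishonest, and they
occur in at most $10\sigma$ clauses.

Let $L$ be the false literal of an honest variable $x_i$. Then \emph{no wire of
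$L$ is in $F$}. Indeed, $F$ contains the edge from $s_i$ to the adjacent block,
hence exactly one of the two wires at $s_i$, and hence not the first wire of $L$.
Each square of $L$ is left by two consecutive wires of $L$ and by two edges to
blocks. The latter are both in $F$, so by~\eqref{eq:parity} the two wires are both
in $F$ or both outside $F$. The assertion follows by induction along the wires.

Let $\tau$ be the number of falsified clauses whose variables are all honest. The
three squares and three blocks of such a clause form a set that is left only by
wires of its literals, so this set is closed. These $\tau$ sets and the blocks of
the $\sigma$ skipped links are pairwise disjoint, since no link of such a clause
is skipped. Each of them contains a part, so $\sigma+\tau\le q$. Thus at most
$10\sigma+\tau\le10q$ clauses are falsified.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
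Apply Lemma~\ref{lem:reduction} to the formulas of Proposition~\ref{prop:sat}. A
satisfiable formula gives a Hamiltonian graph. If every assignment falsifies at
least $\eta m$ clauses, then every cycle subpartition has at least
$\eta m/10\ge\eta n/350$ parts. Take $\rho=\eta/350$.
\end{proof}

Instances of bounded size can be solved by brute force, so in applying
Theorem~\ref{thm:gap} we may assume that $n$ exceeds any fixed constant. As a
first application, we recover the hardness of the problem
$(\alpha,\beta,\gamma,\kappa)$-\textsc{CycleSubpartition} of~\cite{PartII}.

\begin{corollary}\label{cor:cycles}
Fix reals $\alpha,\beta,\gamma>0$ and $\kappa$. On connected cubic bipartite
graphs with $n$ vertices, it is APX-hard to minimize
$\alpha k+\beta u+\gamma n+\kappa$ over all cycle subpartitions, where $k$ counts
the cycles and $u$ the uncovered vertices.
\end{corollary}

\begin{proof}
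The minimum is at most $\gamma n+\alpha+\kappa$ in the yes-case of
Theorem~\ref{thm:gap} and at least $(\gamma+\rho\min\{\alpha,\beta\})n+\kappa$ in
the no-case.
\end{proof}

\subsection{\texorpdfstring{Hardness for Covering Range \boldmath$\delta\le1/2$
and for TSP}{Hardness for Covering Range at Most 1/2 and for TSP}}

\begin{lemma}\label{lem:tour}
Let $H$ be a connected cubic graph on $n$ vertices, and let $0<\delta\le1/2$.
\begin{enumerate}
\item[(i)] If $H$ is Hamiltonian, then it has a $\delta$-tour of length
$(2-2\delta)n$.
\item[(ii)] For every $\delta$-tour $T$ of $H$, there is a cycle subpartition,
with $k$ cycles and $u$ uncovered vertices, such that
$\ell(T)\ge(2-2\delta)n+4\delta(k-1)+u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), follow a Hamiltonian cycle, and on the way enter each of the $n/2$ other
edges from one end to depth $1-2\delta$ and return. This is a $\delta$-tour of
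length $n+(2-4\delta)n/2$.

For (ii), note that $T$ meets every edge, since the points within distance $1/2$
of the midpoint of an edge all lie on that edge. In particular, $T$ is not
confined to the interior of one edge, so it passes a vertex. Cut $T$ at its visits
to vertices. Each piece stays on one edge, and it either \emph{traverses} that
edge or returns to the vertex where it began. Let $U$ be the set of vertices that
$T$ does not pass. As $T$ meets every edge, $U$ is an independent set.

Let $F$ and $D$ be the sets of edges traversed an odd and a positive even number
of times, respectively. The traversals form a closed walk with vertex set
$V(H)\setminus U$. Hence all degrees in $F$ are $0$ or $2$, and $F$ is the edge set
of a cycle subpartition, say with $k$ cycles and $u$ uncovered vertices. The edges
of $D$ connect its $k+u-|U|$ parts outside $U$. Therefore
\[ |F|=n-u,\qquad |E(H)\setminus F|=n/2+u,\qquad |D|+|U|\ge k+u-1. \]

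Let $\ell(e)$ be the length that $T$ travels on the edge $e$. If $e$ is not
traversed, the points of $e$ that $T$ does not pass form a possibly empty
interval, the \emph{gap} of $e$. If the gap has length $g$, then
$\ell(e)\ge2-2g$. For $e\notin F$, call $\ell(e)-(2-4\delta)$ the \emph{surplus}
of $e$.
\begin{itemize}
\item An edge of $D$ has surplus at least $4\delta$, as $\ell(e)\ge2$.
\item An edge that is not traversed has nonnegative surplus. Indeed, the midpoint
of a gap of length $g$ has distance at least $g/2$ from $T$, so $g\le2\delta$.
\item At each $v\in U$, two edges have total surplus at least $4\delta$. Indeed,
three gaps meet at $v$, say of lengths $g_1\le g_2\le g_3$. The first two form a
path. Its midpoint has distance at least $(g_1+g_2)/2$ from $T$, because leaving
through the third gap is no shorter than leaving through the first. So
$g_1+g_2\le2\delta$, and the total surplus of these two edges is at least
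$(4-4\delta)-2(2-4\delta)=4\delta$.
\end{itemize}
No edge is counted twice in the first and third items, as $U$ is independent and
not incident to $D$. So the surpluses sum to at least $4\delta(|D|+|U|)$, and
\begin{align*}
\ell(T)&\ge(n-u)+(2-4\delta)(n/2+u)+4\delta(k+u-1)\\
&=(2-2\delta)n+4\delta(k-1)+u.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\delta\le1/2$]
Let $H$ be as in Theorem~\ref{thm:gap}, with $n>4/\rho$, and apply
Lemma~\ref{lem:tour}. In the yes-case there is a $\delta$-tour of length
$(2-2\delta)n$. In the no-case, $4\delta k+u\ge2\delta(k+u)\ge2\delta\rho n$, so
every $\delta$-tour $T$ satisfies
\begin{equation}\label{eq:no}
\ell(T)\ge(2-2\delta)n+2\delta\rho n-4\delta>(2-2\delta+\delta\rho)n.
\end{equation}
The two cases thus differ by a constant factor greater than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tsp}]
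Use the same graphs. In the yes-case there is a TSP tour of length $n$. Every TSP
tour is a $1/2$-tour, so in the no-case its length exceeds $(1+\rho/2)n$
by~\eqref{eq:no}.
\end{proof}

\subsection{\texorpdfstring{Hardness for Covering Range \boldmath$\delta>1/2$ by
Subdivision}{Hardness for Larger Covering Range by Subdivision}}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\delta>1/2$]
Let $r=\lceil2\delta\rceil$. Given a connected graph $H$, obtain $H'$ by replacing
each edge with a path of $r$ edges. Then $P(H')$ is $P(H)$ with all distances
multiplied by $r$. Hence $H$ has a $(\delta/r)$-tour of length $K$ if and only if
$H'$ has a $\delta$-tour of length $rK$. Since $\delta/r\le1/2$, the gap already
proved for $(\delta/r)$-\Tour{} carries over.
\end{proof}

This completes the proofs. We close with a variant that determines the optimum
exactly.

\begin{remark}\label{rem:exact}
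Let $\delta\le1/2$, and put ten blocks in series on each link instead of one. Then
a shortest $\delta$-tour has length exactly $(2-2\delta)n+4\delta f^*$, where
$f^*$ is the least number of clauses that an assignment falsifies.

For the upper bound, the proof of Lemma~\ref{lem:reduction}(i), applied to an
optimal assignment, partitions the vertices into $f^*+1$ cycles. Join them by
$f^*$ edges traversed twice, and enter the other edges as in
Lemma~\ref{lem:tour}(i). For the lower bound, suppose that the assignment read off
from a $\delta$-tour $T$ falsifies $f$ clauses. All ten blocks of a skipped link
are closed, so the proof of Lemma~\ref{lem:reduction}(ii) gives
$10\sigma+\tau\ge f$ disjoint closed sets. The remaining vertices, which include
$s_1$ and $t_1$, form one more. Each of these sets contains a cycle or two
uncovered vertices. Thus $4\delta k+u\ge4\delta(f+1)$, and
$\ell(T)\ge(2-2\delta)n+4\delta f$ by Lemma~\ref{lem:tour}(ii).

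Since $n=O(m)$ and at least $m/2$ clauses can be satisfied, this is an L-reduction
from \textsc{Max-Sat} on 3CNF-5 formulas. It extends to TSP and to $\delta>1/2$ as
above.
\end{remark}

\end{document}
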